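\documentclass{article}
\usepackage[a4paper,margin=24.5mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}{Claim}[theorem]
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\TT}{\mathbf{T}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}

\title{Tree transversals in tournaments: Sumner's bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Sumner conjectured in 1971 that every tournament on $2n-2$ vertices contains every oriented tree on $n$ vertices, and K\"uhn, Mycroft and Osthus proved this for large $n$. We prove the \emph{transversal} generalization of their theorem with the same bound. For sufficiently large $n$, given any $n-1$ tournaments on a common set of $2n-2$ vertices, every $n$-vertex oriented tree has a copy which takes exactly one arc from each tournament. Both the number of tournaments and the number of vertices are best possible. We also show that $(2-c)n$ vertices suffice unless almost all of the tree consists of in-leaves at the start of a directed path and out-leaves at its end. Our main tool is a vertex partition obtained from Brouwer's fixed point theorem.
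\end{abstract}

\section{Introduction}

Many theorems in combinatorics find a structure with $m$ elements inside a single host. A transversal version of such a theorem starts from $m$ hosts and asks for a structure to which each host contributes one element. For graphs this notion was formalized by Joos and Kim~\cite{JK}. We use it for tournaments.

\begin{definition}
Let $\TT=(T_c:c\in\Gamma)$ be a collection of tournaments, with repetitions allowed, on a common vertex set $V$. The elements of $\Gamma$ are \emph{colors}. A digraph $D$ with $V(D)\subseteq V$ is \emph{rainbow} if there is an injection $\varphi:E(D)\to\Gamma$ with $e\in E(T_{\varphi(e)})$ for each arc $e$. It is a \emph{transversal} if in addition $e(D)=|\Gamma|$.
\end{definition}

Transversal versions are known for Dirac's theorem~\cite{JK}, for factors and spanning trees in dense graphs~\cite{MMP}, and for the bandwidth theorem~\cite{CIKL}. Mantel's theorem, on the other hand, needs a strictly stronger hypothesis in this setting~\cite{Mantel}. A basic problem is therefore to decide which classical theorems survive with no loss at all.

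Chakraborti, Kim, Lee and Seo initiated this study for tournaments. They proved that, for large $n$, any $n-1$ tournaments on $n$ vertices have a transversal directed Hamilton path~\cite{CKLS}, and later extended this to all orientations of the path~\cite{CKLS2}. Both papers also treat Hamilton cycles.

For a single tournament, the central problem beyond paths is Sumner's conjecture that every tournament on $2n-2$ vertices contains every oriented tree on $n$ vertices. H\"aggkvist and Thomason~\cite{HaT} obtained the first linear bound, and its constant was improved in~\cite{HT,ElS,DH,AL}, among others. K\"uhn, Mycroft and Osthus proved the conjecture first asymptotically~\cite{KMO1} and then exactly for large $n$~\cite{KMO2}. Our main result says that their theorem survives with no loss.

\begin{theorem}\label{thm:main}
Let $n$ be sufficiently large. Every collection of $n-1$ tournaments on a common set of $2n-2$ vertices contains a transversal copy of every oriented tree on $n$ vertices.
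\end{theorem}

Taking identical tournaments recovers the theorem of~\cite{KMO2}, which we do not use. The bound $2n-2$ is best possible, since a regular tournament on $2n-3$ vertices contains no out-star on $n$ vertices.

Our second result identifies the trees for which the bound is nearly tight. A leaf $z$ of an oriented tree $F$ is an \emph{out-leaf at $x$} if $x\to z$, and an \emph{in-leaf at $x$} if $z\to x$. We say that $F$ is \emph{$\eta$-extremal} if it has a directed path from a vertex $y$ to a vertex $x$, possibly with $x=y$, such that the out-leaves at $x$ and the in-leaves at $y$ together number at least $(1-\eta)e(F)$.

\begin{theorem}\label{thm:stab}
For every $\eta>0$ there is $c>0$ such that the following holds for sufficiently large $n$. Every collection of $n-1$ tournaments on a common set of at least $(2-c)n$ vertices contains a transversal copy of every $n$-vertex oriented tree which is not $\eta$-extremal.
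\end{theorem}

Extremal trees have to be excluded even for a single tournament. This is shown by a known construction of Allen and Cooley (see~\cite{KMO1}), which we recall.

\begin{proposition}
Let $F$ be an oriented tree with a directed path from $y$ to $x$, with $a$ out-leaves at $x$ and $b$ in-leaves at $y$. Then some tournament on at least $2(a+b)-2$ vertices contains no copy of $F$.
\end{proposition}

\begin{proof}
Take regular tournaments on sets $A$ and $B$ of sizes $\max\{2a-1,0\}$ and $\max\{2b-1,0\}$, and direct all other arcs from $B$ to $A$. The degrees force $x$ into $B$ and $y$ into $A$, but no directed path leads from $A$ to $B$.
\end{proof}

\paragraph{Remarks on our proof strategy.}
One may try to embed the tree in the tournament whose arcs are decided by majority, and to color it afterwards. This is only guaranteed to color half of the arcs. For paths, the remaining colors can be forced in by local changes and color absorption~\cite{CKLS,CKLS2}. A tree, however, may have nearly all of its arcs at one vertex, and that vertex may be a sink in many colors. So the images of the vertices of large degree have to be chosen with all colors in mind. We do this with a partition lemma (Lemma~\ref{lem:partition}). It pays about two host vertices for each tree vertex that is to be attached later, and it returns a set in which \emph{every} vertex can serve as the point of attachment. For non-extremal trees we then embed some linear part of the tree at a lower price. For extremal trees no saving is possible, and we give exact arguments.

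\paragraph{Organization.}
Section~\ref{sec:prelim} contains notation, the basic tools and a sketch of the proofs. In Section~\ref{sec:linear} we show that linearly many vertices suffice for trees of every size. We prove Theorem~\ref{thm:stab} in Section~\ref{sec:nonext} and Theorem~\ref{thm:main} in Section~\ref{sec:ext}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notations}

We write $\alpha\ll\beta$ to mean that $\alpha$ is sufficiently small in terms of $\beta$. Constants hidden by $O(\cdot)$ are absolute. We ignore rounding when it does not affect the argument.

\paragraph{Collections of tournaments.}
We write $N_c^+(v)$ and $d_c^+(v)$ for the out-neighborhood and out-degree of $v$ in $T_c$. For $K\subseteq\Gamma$, let $N_K^+(v)=\bigcup_{c\in K}N_c^+(v)$. In-neighborhoods are denoted in the same way. Reversing all arcs, in both the tree and the tournaments, turns each of our statements into its dual, and we use the duals freely.

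A \emph{majority tournament} for $K\subseteq\Gamma$ is a tournament on $V$ each of whose arcs lies in $T_c$ for at least half of the colors $c\in K$. The following facts are simple counting.
\begin{enumerate}[(F1)]
\item In any tournament, at most $2d+1$ vertices have out-degree at most $d$.
\item Any $|K|/2$ or fewer arcs of a majority tournament for $K$ can be greedily given distinct colors from $K$.
\item If $A$ is a set of out-neighbors of $v$ in a majority tournament for $K$, then at least a third of the colors $c\in K$ satisfy $|N_c^+(v)\cap A|\ge |A|/4$.
\end{enumerate}

\paragraph{Trees.}
All trees are oriented, and $|F|$ is the number of vertices of $F$. Given $X\subseteq V(F)$, the components of $F-X$ are \emph{pieces}. A piece is \emph{pendant} if it has one neighbor in $X$, and a \emph{bridge} if it has two. It is \emph{trivial} if it is a single vertex. The arcs between a piece and $X$ are its \emph{attaching arcs}.

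\begin{lemma}\label{lem:split}
Let $0<\varepsilon<1$, let $F$ be a tree and let $X_0\subseteq V(F)$. There is a nonempty set $X\supseteq X_0$ with $|X|\le 2(|X_0|+1/\varepsilon)$ such that every piece has at most $\varepsilon|F|$ vertices and is pendant or a bridge. There are fewer than $|X|$ bridges.
\end{lemma}

\begin{proof}
Root $F$. While more than $\varepsilon|F|$ vertices remain, mark a deepest vertex whose remaining subtree has more than $\varepsilon|F|$ vertices, and delete this subtree. This marks at most $1/\varepsilon$ vertices. Mark $X_0$ as well. Let $X$ consist of the marked vertices and the vertices of degree at least three in the smallest subtree containing them. The bridges and the arcs inside $X$ form a tree on $X$.
\end{proof}

\subsection{Trees in a single tournament}

We use the following known results. An \emph{in-arborescence} is a rooted tree with all arcs directed towards the root.

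\begin{theorem}\label{thm:known}
Let $F$ be a tree on $n$ vertices with $k$ leaves.
\begin{enumerate}[(i)]
\item (El Sahili~\cite{ElS}) Every tournament on $3n$ vertices contains $F$.
\item (Havet and Thomass\'e~\cite{HT}) If $F$ is an in-arborescence and $n\ge2$, then every tournament on $2n-2$ vertices contains $F$.
\item (Benford and Montgomery~\cite{BM2}) If $1/n\ll\alpha$, then every tournament on $(1+\alpha)n+k$ vertices contains $F$.
\item (Benford and Montgomery~\cite{BM2}) If $1/n,\,c\ll\alpha$ and $F$ has maximum degree at most $cn$, then every tournament on $(1+\alpha)n$ vertices contains $F$.
\end{enumerate}
\end{theorem}

Parts (iii) and (iv) are needed only for the next lemma. Let $\ell(F)$ be the largest number of leaves of $F$ with a common neighbor.

\begin{lemma}\label{lem:gain}
There are absolute constants $c_0,C_0>0$ such that every tree $F$ is contained in every tournament on at least $(2-c_0)|F|+C_0(\ell(F)+1)$ vertices.
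\end{lemma}

\begin{proof}
Let $c\le1$ be given by Theorem~\ref{thm:known}(iv) for $\alpha=1/2$, and put $c_0=c/4$. If $|F|$ is bounded or $\ell(F)\ge c|F|/2$, use (i). If $F$ has at least $c|F|/2$ non-leaves, use (iii) with $\alpha=c/4$. Otherwise $F$ has maximum degree at most $c|F|$, and (iv) applies.
\end{proof}

A \emph{median order} $v_1,\dots,v_N$ of a tournament is an order with the maximum number of forward arcs. For $i<j$, the vertex $v_i$ sends arcs to at least half of $v_{i+1},\dots,v_j$, and $v_j$ receives arcs from at least half of $v_i,\dots,v_{j-1}$ (see~\cite{HT}). The directed case of the next lemma is a form of a lemma of Benford and Montgomery~\cite{BM1}.

\begin{lemma}\label{lem:link}
Let $g$ be sufficiently large, and let $v_1,\dots,v_N$ be a median order of a tournament. Let $P=p_0\dots p_5$ be an oriented path with $p_2\to p_3$. Suppose that $g<i$, that $i+10g\le j\le N-g$, and that $A$ is a set of at most $g/100$ vertices. Then there is a copy of $P$ from $v_i$ to $v_j$ whose interior avoids $A$.
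\end{lemma}

\begin{proof}
Among the vertices outside $A$ and within $g$ positions of $v_i$, there is a set $A_1$ of at least $g/3$ vertices which are joined to $v_i$ as $p_1$ is joined to $p_0$. Choose $A_2$ in the same way for $v_j$, $p_4$ and $p_5$.

Suppose that $p_1p_2p_3p_4$ has arcs in both directions. By Ramsey's theorem, $A_1$ and $A_2$ contain transitive triples such that all arcs between the two triples go the same way. Cut $p_1p_2p_3p_4$ at an arc of that direction, and embed the two subpaths in the two triples.

Otherwise $p_1\to p_2\to p_3\to p_4$. Pick $u\in A_1$ and $u'\in A_2$. Let $I$ be the interval strictly between them, and let $L=|I|$. Add $v_i$ and $v_j$ to $A$, so that $a:=|A|\le L/100$. Put $X=N^+(u)\cap I$ and $Y=N^-(u')\cap I$. It suffices to find an arc from $X\setminus A$ to $Y\setminus A$, so suppose that there is none. Then $|X\cap Y|\le a+1$. As $|X|,|Y|\ge L/2$, the sets $X'=X\setminus(Y\cup A)$ and $Y'=Y\setminus(X\cup A)$ cover all but at most $3a+2$ vertices of $I$. All arcs between them go from $Y'$ to $X'$. The first half of $I$ contains at least $L/4-2a-2$ vertices of $X'$, and the second half contains at least this many of $Y'$.

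Permute $X'\cup Y'$ so that $Y'$ comes first, keeping the order within each set. This gains at least $(L/4-2a-2)^2$ forward arcs and loses at most $(3a+2)L$, which contradicts the choice of a median order.
\end{proof}

\subsection{Transversal stars and the partition lemma}

We first prove Theorem~\ref{thm:main} for out-stars of every size.

\begin{lemma}\label{lem:star}
Let $j\ge1$. Any $j$ tournaments on a common set of at least $2j$ vertices contain a transversal out-star. Consequently, in any vertex set $A$, fewer than $2j$ vertices fail to be the center of a transversal out-star inside $A$.
\end{lemma}

\begin{proof}
Suppose that there are $N$ vertices and no transversal out-star. By Hall's theorem, every vertex $u$ has a set $K_u$ of colors such that $N_u:=N^+_{K_u}(u)$ has size at most $|K_u|-1$. Let $y_u(c)=1/|K_u|$ for $c\in K_u$, and $y_u(c)=0$ otherwise. By the Cauchy--Schwarz inequality,
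\[
\frac{N^2}{j}\le\sum_c\Big(\sum_u y_u(c)\Big)^2
=\sum_u\bigg(\frac1{|K_u|}+2\sum_c\sum_{v\in N_c^+(u)}y_u(c)y_v(c)\bigg)
\le\sum_u\frac{1+2|N_u|}{|K_u|}<2N.
\]
The second inequality uses $\sum_c y_v(c)=1$. Thus $N<2j$. For the last statement, apply this to the set of failing vertices.
\end{proof}

The next lemma finds many vertices which are centers of nearly transversal stars in several collections at once. Rounding a fixed point by independent choices is a familiar idea from the study of approximate equilibria in games; see for example~\cite{AS}.

\begin{lemma}[Partition lemma]\label{lem:partition}
Let $1/N\ll1/t$. For $1\le i\le t$, let $\TT_i$ be a collection of $m_i$ tournaments on the same $N$-vertex set $V$. There is a partition $V=M\cup R_1\cup\dots\cup R_t$ such that the following hold for each $i$.
\begin{enumerate}[(1)]
\item $|R_i|\le2m_i$.
\item Every $v\in M$ is the center of a rainbow out-star of $\TT_i$ with at least $m_i-N^{2/3}$ leaves, all in $R_i$.
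\end{enumerate}
\end{lemma}

\begin{proof}
Let $\nu_i(v,R)$ be the largest number of leaves of a rainbow out-star of $\TT_i$ with center $v$ and leaves in $R$. Put $h=N^{2/3}/3$. Let $r=(r_v)_{v\in V}$ be a family of probability distributions on $\{0,1,\dots,t\}$. Put each $v$ into $R_i$ with probability $r_v(i)$, independently, where $R_0=M$. The expectation $f_{v,i}(r)$ of $\nu_i(v,R_i)$ is continuous in $r$. Define
\[
g_{v,i}=\max\{0,\,m_i-h-f_{v,i}\}\quad(1\le i\le t),\qquad
g_{v,0}=\max\Big\{0,\,\min_{1\le i\le t}(f_{v,i}-m_i+2h)\Big\}.
\]
For each $v$ these numbers have a positive sum. Normalizing them therefore defines a continuous map from a product of simplices to itself. By Brouwer's theorem it has a fixed point $r$.

Sample the partition according to $r$. Moving one vertex changes $\nu_i(v,R_i)$ by at most one. So the bounded differences inequality and a union bound give an outcome with $|\nu_i(v,R_i)-f_{v,i}|\le h$ for all $v$ and $i$. If $v\in R_i$ with $i\ge1$, then $g_{v,i}>0$, and hence $\nu_i(v,R_i)<m_i$. Now (1) follows from Lemma~\ref{lem:star}. If $v\in M$, then $g_{v,0}>0$, and hence $\nu_i(v,R_i)\ge m_i-3h$ for all $i$.
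\end{proof}

To obtain in-stars for some of the collections, we reverse their tournaments before applying the lemma.

\subsection{Proof sketches}

From now on, $m=n-1$ denotes both the number of arcs of the tree and the number of colors. A \emph{bunch} is the set of all out-leaves at a vertex, or the set of all in-leaves at a vertex. That vertex is its \emph{center}.

\medskip\noindent\textbf{Small subtrees.}
We first prove that any tree $Q$ has a transversal copy, in any $e(Q)$ colors, inside any $C|Q|$ vertices. This lets small subtrees take up arbitrary leftover colors, and it replaces color absorption.

\medskip\noindent\textbf{Trees not dominated by a few bunches.}
We cut the tree into small pieces by a bounded set $X$. We embed a subtree $S\supseteq X$ of linear size in the set $M$ of Lemma~\ref{lem:partition}, and the rest in the sets $R_i$. The set $M$ has about $2|S|$ vertices, while Lemma~\ref{lem:gain} needs only about $(2-c_0)|S|$. The difference pays for all error terms.

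\medskip\noindent\textbf{Non-extremal trees dominated by a few bunches.}
A star needs twice as many host vertices as it occupies, so two bunches can share some space. We find quadratically many pairs of vertices which allow this, and place the two centers on one such pair.

\medskip\noindent\textbf{Extremal trees.}
For a tree with one dominant bunch, we turn some leaves of a maximum rainbow star into the other branches. We then apply this case to the two sides of a general extremal tree. If the two sides cannot be joined directly, their possible centers have so many spare neighbors that the embedding can be completed greedily.

\section{A linear bound}\label{sec:linear}

The aim of this section is the following lemma. Its constant $C$ is fixed for the rest of the paper.

\begin{lemma}\label{lem:linear}
There is an absolute constant $C\ge3$ such that, for every tree $F$, any $e(F)$ tournaments on a common set of at least $C|F|$ vertices contain a transversal copy of $F$.
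\end{lemma}

We prove it by induction, using the next lemma to reserve room for the pieces. The point is that the constant $10^4$ below does not depend on $t$.

\begin{lemma}\label{lem:reserve}
For every $t$ there is $C_t$ with the following property. Let $F$ be a tree, and let $X$ be a nonempty set of at most $t$ vertices whose pieces are all pendant or bridges. Prescribe a color for each arc meeting $X$, and a positive integer $z_Q$ for each piece $Q$. Let $\cF$ be a set of pieces which have the same neighborhood in $X$. Suppose that
\[
|V|\ge10^4\sum_{Q\in\cF}z_Q+C_t\Big(|F|+\sum_{Q\notin\cF}z_Q\Big).
\]
Then we can embed $X$, and choose disjoint sets $W_Q$ of $z_Q$ further vertices, so that the following holds. However each piece $Q$ is mapped into $W_Q$, every arc meeting $X$ is mapped to an arc of its prescribed color.
\end{lemma}

\begin{proof}
Divide the pieces into classes. Each bridge is a class by itself. Pendant pieces are classified by their neighbor, the direction of the attaching arc, and membership of $\cF$. At most two classes lie in $\cF$, and we give them the weight $\lambda=4$. There are at most $3t$ other classes, and we give them the weight $\lambda=6t$. The reciprocals of the weights sum to at most one. For a piece $Q$ in a class of weight $\lambda$, put $\mu_Q=\lambda(z_Q+t)$.

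Call a vertex \emph{admissible} for $Q$ if it is joined to the image of each neighbor of $Q$ in the required direction and color. We embed $X$ so that, within each class, the pieces $Q$ have disjoint sets of $\mu_Q$ admissible vertices.

Consider a pendant class, and repeat the attaching color of each of its pieces $Q$ exactly $\mu_Q$ times. By Lemma~\ref{lem:star}, the class forbids fewer than $2\sum\mu_Q$ images for its neighbor. The classes in $\cF$ forbid at most $|V|/100$ vertices in total. The other classes forbid at most $12t\sum_{Q\notin\cF}(z_Q+t)$.

Order $X$, starting with the neighbors of $\cF$, so that every vertex after the first is joined to exactly one earlier vertex by an arc or a bridge. We choose the image of each $x\in X$ from a set $A_x$, where $A_x=V$ for the first vertex. At most $2t$ colors $c$ are prescribed on arcs inside $X$ or on attaching arcs of bridges. We require the image of $x$ to be unused, not forbidden for $x$, and of in- and out-degree at least $|A_x|/(100t)$ in $T_c[A_x]$ for each such $c$. If $\cF$ is a bridge, then for its two neighbors and its two colors we require degree at least $|A_x|/20$. If a later vertex $x'$ is joined to $x$, let $A_{x'}$ be the neighborhood in $A_x$ of the image of $x$, in the color and direction of the first arc from $x$ towards $x'$.

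By (F1), the degree conditions exclude at most half of $A_x$. All the sets and neighborhoods above have size at least $|V|/(100t)^t$, and the pendant classes in $\cF$ concern only the first vertex. So all choices can be made if $C_t$ is large. For a bridge $Q$ between $x$ and $x'$, the appropriate neighbors of the image of $x'$ in $A_{x'}$ are admissible. There are at least $\mu_Q$ of them; when $Q\in\cF$ this holds because there are at least $|V|/400$.

Finally, take any nonempty set of pieces, and let $s_i$ be the sum of $z_Q+t$ over its members in the $i$th class, which has weight $\lambda_i$. The number of vertices admissible for at least one of these pieces is at least $\max_i\lambda_is_i\ge\sum_is_i$. This exceeds the sum of their numbers $z_Q$ by at least $t$. Hall's theorem now gives the sets $W_Q$, avoiding the image of $X$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:linear}]
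We first allow spare colors.

\begin{claim}\label{cl:spare}
For every $0<\kappa<1$ there is $C'$ such that, for every tree $H$, any collection of at least $(1+\kappa)e(H)$ tournaments on at least $C'|H|$ vertices contains a rainbow copy of $H$.
\end{claim}

\begin{proof}
Apply Lemma~\ref{lem:split} to $H$ with $\varepsilon=\kappa$. Each piece $Q$ has $e(Q)\le\kappa e(H)$. Give distinct colors to the arcs meeting $X$, and apply Lemma~\ref{lem:reserve} with $\cF=\emptyset$ and $z_Q=3|Q|$. Now treat the pieces in turn. When we reach $Q$, at least $e(Q)+\kappa e(H)\ge2e(Q)$ colors are unused. By Theorem~\ref{thm:known}(i), a majority tournament for them contains $Q$ inside $W_Q$. Color this copy by (F2).
\end{proof}

Put $\theta=10^{-5}$, $t=2/\theta$ and $\kappa=1/(2t)$. Take $C'$ from the claim, and let $C=\max\{3,2C_t(1+C')\}$. We use induction on $|F|$. Apply Lemma~\ref{lem:split} with $\varepsilon=\theta$, and let $I$ be the total number of arcs inside the pieces.

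The pieces have at most $2t$ different neighborhoods in $X$. So some set $\cF$ of nontrivial pieces with the same neighborhood contains at least $\kappa I$ arcs. We may assume that $\cF$ has at most $2\theta|F|$ vertices in total. Indeed, otherwise pass to a subset with between $\theta|F|$ and $2\theta|F|$ vertices, which contains at least $\theta|F|/2\ge\kappa I$ arcs.

Give distinct colors to the arcs meeting $X$. Put $z_Q=C|Q|$ for $Q\in\cF$, and $z_Q=C'|Q|$ otherwise. Lemma~\ref{lem:reserve} applies, since $2\cdot10^4\theta C+C_t(1+C')\le C$. Embed the pieces outside $\cF$ in their sets $W_Q$ by Claim~\ref{cl:spare}. This is possible because at least $e(Q)+\kappa I\ge(1+\kappa)e(Q)$ colors are unused when we reach $Q$. Finally, distribute the remaining colors among the pieces in $\cF$, and embed these by induction.
\end{proof}

We often use Lemma~\ref{lem:linear} in the following way. Suppose that a subtree $Q$ is to be joined by one arc to an embedded vertex $v$, and that $v$ has at least $C|Q|$ unused neighbors of the right direction in color $c$. Then we can embed $Q$ among these neighbors, with $c$ on the joining arc and with any $e(Q)$ further colors inside $Q$. We call this \emph{hanging $Q$ from $v$ by $c$}.

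\section{Non-extremal trees}\label{sec:nonext}

List the bunches of a tree $F$ in order of decreasing size. Let $w_1\ge w_2\ge\cdots$ be their sizes, followed by zeros. In this section $F$ has $m$ arcs, and $\TT$ is a collection of $m$ tournaments on a set $V$ of $N$ vertices. By deleting vertices we may assume that $N\le2m$.

\subsection{Trees not dominated by a few bunches}

\begin{lemma}\label{lem:spread}
Let $0<1/m\ll1/t'\ll1/t,\beta$ and $\beta\ll\delta\le1$. Suppose that
\[
\sum_{i\le t'}w_i\le(1-\delta)m,\qquad\sum_{t<i\le t'}w_i\le\beta m,\qquad N\ge(2-\beta)m.
\]
Then $\TT$ contains a transversal copy of $F$.
\end{lemma}

\begin{proof}
Choose $\varepsilon$ with $1/t'\ll\varepsilon\ll\beta$.

\paragraph{Step 1. Cutting the tree.}
The decomposition is similar to those in~\cite{KMO2,BM2}. By Lemma~\ref{lem:split}, choose a bounded set $X_1$ which contains the centers of the first $t$ bunches and whose pieces have at most $\varepsilon m$ vertices.

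For each bridge of $X_1$, consider the path between its two neighbors. The \emph{weight} of an interior vertex $u$ of this path is the number of vertices of the bridge whose nearest path vertex is $u$. By averaging, there is a multiple $k$ of $5$ with $0\le k\le10/\beta$ such that the interior vertices at distance $k+1,\dots,k+5$ from an end of their path have total weight at most $\beta m$. Call these vertices \emph{light}. Obtain $X$ from $X_1$ by adding all path vertices within distance $k+5$ of an end. Then $t+2|X|\le t'$.

From now on, pieces refer to $X$. They still have at most $\varepsilon m$ vertices and are pendant or bridges. Next to each end of each bridge there is a path of five arcs, running from distance $k$ to distance $k+5$. We call it a \emph{link}.

The trivial pendant pieces lie in at most $2|X|$ bunches. So the other pieces have at least $\delta m-|X|$ vertices in total. Choose a set $\cF$ of nontrivial pieces which together contain between $\beta m$ and $2\beta m$ arcs. They have at most $4\beta m$ vertices, and they will be embedded last.

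Let $p$ be the total size of the nontrivial pendant pieces which are not in $\cF$ and are not attached to a light vertex. Choose a set $\cG$ of such pieces with total size between $p/4-\varepsilon m$ and $p/4$. Let $S$ be the subtree formed by $X$, all bridges and $\cG$. Then
\begin{equation}\label{eq:S}
|S|\ge\delta m/5.
\end{equation}

Deleting the interior vertices of the links splits $S$ into at most $|X|$ subtrees, which we call \emph{parts}. A part either contains no bridge, or consists of one bridge and its two neighbors. Each part $J$ has $e(J)\le p/4+\varepsilon m+|X|$. A leaf of $J$ outside $X$ is a leaf of $F$ whose neighbor is outside $X$, so its bunch is not among the first $t$. Each vertex is the center of at most two bunches, and hence
\begin{equation}\label{eq:leaves}
\sum_J\ell(J)\le\sum_{t<i\le t'}w_i+|X|\le2\beta m.
\end{equation}

A pendant piece outside $\cF\cup\cG$ is \emph{small} if it has at most two vertices, and \emph{large} otherwise. Divide the large pieces into batches $\cB_1,\dots,\cB_r$ with $r\le1/\beta$. Each batch has at most $\beta m$ pieces, and its attaching arcs either all leave $X$ or all enter $X$.

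\paragraph{Step 2. Reserving colors and vertices.}
We reserve the following distinct colors: one attaching color for each small piece and each pendant piece of $\cF$; a set $\Gamma_i$ of $2|\cB_i|$ colors for each batch; and a set $\Gamma_0$ of $m^{3/4}$ colors. Let $T_0$ be a majority tournament for $\Gamma_0$. At any time, a color is \emph{free} if it is neither used nor reserved.

A nontrivial small or large piece $Q$ accounts for $|Q|$ arcs of $F$ and at most $2|Q|/3$ reserved colors. These pieces have total size at least $3p/4$. So the reservation is possible. Moreover, whenever we come to embed a part $J$ with no piece of $\cF$ in Step~3, the number of free colors is at least
\begin{equation}\label{eq:free}
e(J)+\beta m+p/4-m^{3/4}\ge2e(J).
\end{equation}

Apply Lemma~\ref{lem:partition} to the following collections, each with the direction of the relevant attaching arcs.
\begin{enumerate}[(D1)]
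\item For each $x\in X$ and each direction, one collection of attaching colors of pieces attached to $x$ in that direction. The color of a small piece $Q$ is repeated $|Q|$ times, and the color of a pendant piece $Q\in\cF$ is repeated $2C|Q|$ times.
\item For each batch, a majority tournament for $\Gamma_i$ repeated $\sum_{Q\in\cB_i}|Q|+2C\varepsilon m$ times.
\item For each direction, the tournament $T_0$ repeated $\beta m$ times.
\end{enumerate}
In total these collections have at most $m-|S|+O(\beta m)$ members. So the resulting set $M$ satisfies
\begin{equation}\label{eq:M}
|M|\ge2|S|-O(\beta m).
\end{equation}

\paragraph{Step 3. Embedding $S$ in $M$.}
Fix a median order of $T_0[M]$, and put $g=m^{2/3}$. For each choice of $P,i,j$ as in Lemma~\ref{lem:link}, that lemma gives $g/400$ internally disjoint copies of $P$. Put each vertex of $M$ into a set $Z$ independently with probability $m^{-1/10}$. By the Chernoff bound, we can fix $Z$ so that $|Z|\le4m^{9/10}$ and, for each choice of $P,i,j$, at least $m^{1/5}$ of these copies have their interior in $Z$.

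The parts and the links form a tree. So we can order the parts in such a way that the middle arc of each link points from the earlier part to the later one. Following this order along the median order, assign to each part $J$ a set $M_J\subseteq M\setminus Z$. Leave gaps of $10g$ positions between consecutive sets and at both ends. If $J$ contains a bridge $Q\in\cF$, let $|M_J|=10^4C|Q|+C_2|J|$, with $C_2$ from Lemma~\ref{lem:reserve}. Otherwise let $|M_J|=(2-c_0)|J|+C_0(\ell(J)+1)$. By \eqref{eq:leaves}, this needs at most $(2-c_0)|S|+O(\beta m)$ positions. These are available by \eqref{eq:S} and \eqref{eq:M}.

Treat the parts in turn. If $J$ contains a bridge $Q\in\cF$, give free colors to its two attaching arcs. Use Lemma~\ref{lem:reserve} inside $M_J$ to embed its two neighbors and to set aside a set $W_Q$ of size $C|Q|$. Otherwise, use Lemma~\ref{lem:gain} to embed $J$ inside $M_J$ in a majority tournament for the currently free colors, and color it by \eqref{eq:free} and (F2). Finally, embed the links in $T_0$ with disjoint interiors in $Z$, and color them from $\Gamma_0$. All vertices of $X$ now lie in $M$.

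\paragraph{Step 4. Attaching the small pieces and the pendant pieces of $\cF$.}
For each collection in (D1), take the rainbow star at the image of $x$ given by Lemma~\ref{lem:partition}. Call a small piece \emph{served} if all copies of its color occur on the star. Call a pendant piece of $\cF$ served if at least half of them occur. A served piece $Q$ uses its reserved color on its attaching arc, and we let $W_Q$ be the set of corresponding leaves.

The unserved pieces have at most $4|X|N^{2/3}$ vertices in total. Release their reserved colors. Consider the image of any $x\in X$ and either direction. By (F3), a third of the colors in $\Gamma_0$ give it at least $\beta m/8$ neighbors in the corresponding set from (D3). So we can greedily give each unserved piece $Q$ an unused attaching color from $\Gamma_0$, together with a private set $W_Q$ of $C|Q|$ neighbors in that color. Release the rest of $\Gamma_0$.

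\paragraph{Step 5. Embedding the remaining pieces.}
Treat the batches in turn. Let $Q\in\cB_i$ be attached to $x$. In the majority tournament for $\Gamma_i$, the image of $x$ has at least $C\varepsilon m\ge C|Q|$ unused neighbors of the right direction in the set from (D2). Embed $Q$ among them by Lemma~\ref{lem:linear}, using any free colors. Color its attaching arc from $\Gamma_i$ by (F2). After finishing the batch, release the rest of $\Gamma_i$.

There are always enough free colors for this. Indeed, the number of unused colors equals the number of uncolored arcs. The current batch reserves at most $\beta m$ more colors than it has uncolored attaching arcs, while $\cF$ contains at least $\beta m$ uncolored arcs. Each later batch reserves fewer colors than it has arcs.

It remains to embed the small pieces and the pieces of $\cF$ in their sets $W_Q$. Distribute the remaining colors among them arbitrarily. A served small piece fits in $W_Q$, because any two vertices span an arc in every color. All the other pieces have $|W_Q|\ge C|Q|$, and Lemma~\ref{lem:linear} applies.
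\end{proof}

\subsection{Trees with two large bunches}

\begin{lemma}\label{lem:two}
Let $0<1/m\ll1/t,\delta$ and $\delta\ll\zeta\ll\gamma\le1$. Suppose that $\sum_{i\le t}w_i\ge(1-\delta)m$ and $N\ge(2-\zeta)m$. Suppose also that $F$ has two bunches of size at least $3\gamma m$, with distinct centers $x$ and $y$, such that one of the following holds.
\begin{enumerate}[(a)]
\item The two bunches have the same direction.
\item The bunch at $x$ consists of out-leaves, the bunch at $y$ consists of in-leaves, and some arc on the path between $x$ and $y$ points towards $y$.
\end{enumerate}
Then $\TT$ contains a transversal copy of $F$.
\end{lemma}

\begin{proof}
Call these two bunches \emph{special}. In case (a) we may assume by symmetry that both consist of out-leaves, and that some arc on the path between $x$ and $y$ points towards $y$. In both cases fix such an arc $x'\to y'$. Let $\sigma\in\{+,-\}$ be the direction of the special bunch at $y$. Choose $\rho$ with $\delta\ll\rho\ll\zeta$, and put $g=\gamma m$. Let $F_0$ be obtained from $F$ by deleting the first $t$ bunches, so $e(F_0)\le\delta m$.

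\paragraph{Step 1. Reserving colors and vertices.}
By the Chernoff bound, there is a set $Z\subseteq V$ with $|Z|\le3\zeta m$ which contains at least $\zeta\rho m/2$ vertices of each neighborhood $N_c^\pm(v)$ of size at least $\rho m$.

Let $(g_x,g_y)=(g,g)$ in case (a), and $(g_x,g_y)=(2g,g)$ in case (b). Choose disjoint color sets $\Gamma_*,\Gamma_1,\dots,\Gamma_t$, where $|\Gamma_*|=g_x+g_y$. We take $|\Gamma_i|=w_i$, reduced by $g_x$ and $g_y$ respectively for the special bunches. Apply Lemma~\ref{lem:partition} on $V\setminus Z$ to the collections with color sets $\Gamma_1,\dots,\Gamma_t$, each with the direction of its bunch. This gives sets $R_i$, and a set $M$ with $|M|\ge2|\Gamma_*|-4\zeta m$.

Call a color \emph{poor at $v$} if $v$ has in- or out-degree at most $\rho m$ in that color. By (F1), at most $5\sqrt\rho\,m$ vertices have more than $\sqrt\rho\,m$ poor colors. Delete these vertices from $M$, and then delete further vertices until $|M|=2|\Gamma_*|-g/100$.

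\paragraph{Step 2. Finding many pairs of centers.}
Call a pair $(u,v)$ of distinct vertices of $M$ \emph{good} if $u\to v$ in some color and the following holds. Inside $M$ there are two vertex-disjoint stars which together use each color of $\Gamma_*$ once: an out-star at $u$ with $g_x$ leaves, and a star of direction $\sigma$ at $v$ with $g_y$ leaves.

\begin{claim}
There are at least $10^{-7}g^2$ good pairs.
\end{claim}

\begin{proof}
In case (a), split $\Gamma_*$ into two halves. By Lemma~\ref{lem:star}, at least $g$ vertices $u$ are centers of transversal stars for the first half. After deleting such a star, at least $g/2$ vertices $v$ are centers of transversal stars for the second half. One of $(u,v)$ and $(v,u)$ is good.

In case (b) we have $|\Gamma_*|=3g$ and $|M|=5.99g$. By Lemma~\ref{lem:star}, there is a set $A$ of at least $g/100$ vertices $u$ which are centers of $\Gamma_*$-rainbow out-stars $S_u$ in $M$ with $2.99g$ leaves. Let $I(u)$ be the set of vertices of $M$ which send an arc to $u$ in every color of $\Gamma_*$.

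Suppose that at least half of the vertices $u\in A$ have $|I(u)|\le1.5g$. For such a vertex, keep $2g$ leaves of $S_u$. At least $2.4g$ vertices of $M$ lie outside both this star and $I(u)$. By Lemma~\ref{lem:star} applied to these vertices, at least $0.4g$ of them are centers of in-stars in the other $g$ colors. Each such center $v$ gives a good pair $(u,v)$.

Otherwise at least $g/200$ vertices $u\in A$ have $|I(u)|>1.5g$. Among any eight of them, two have $|I(u)\cap I(v)|\ge(12g-6g)/28>0.2g$. So this holds for at least $1/28$ of their pairs. Order such a pair so that $u\to v$ in some color. Choose $g$ vertices of $I(v)\setminus\{u\}$, at least $0.2g$ of them in $I(u)$. No leaf of $S_u$ lies in $I(u)$, so $S_u$ has $2g$ leaves which avoid $v$ and the chosen vertices. Keep these leaves, and use the other $g$ colors on the arcs from the chosen vertices to $v$. Thus $(u,v)$ is good.
\end{proof}

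Call a color $c$ \emph{$j$-bad for $(u,v)$} if $d_c^+(u)\le j$ and $d_c^\sigma(v)\le j$. We want pairs for which
\begin{equation}\label{eq:bad}
\text{for every integer $0\le j\le\rho m$, at most $\sqrt\rho\,j$ colors are $j$-bad.}
\end{equation}
By (F1), for $J\ge1$ each color is $J$-bad for at most $9J^2$ pairs. So at most $18mJ/\sqrt\rho$ pairs have more than $\sqrt\rho\,J/2$ colors which are $J$-bad. Summing over $J=1,2,4,\dots$ up to $2\rho m$, we see that \eqref{eq:bad} fails for at most $72\sqrt\rho\,m^2$ pairs. Hence the set $G$ of good pairs satisfying \eqref{eq:bad} has size at least $10^{-8}g^2$.

\paragraph{Step 3. Embedding $F_0$.}
Let $T$ be a majority tournament for all colors. By convexity, as in the K\H{o}v\'ari--S\'os--Tur\'an theorem, there are at least $d_1m^{32}$ pairs of disjoint $16$-sets $A,B$ with $A\times B\subseteq G$. Here and below, $d_1,d_2,d_3>0$ depend only on $\gamma$. Any $16$ vertices of $T$ contain a transitive subtournament on five vertices. So there are at least $d_2m^{10}$ sequences $(a_1,\dots,a_5,b_1,\dots,b_5)$ such that $(a_i,b_j)\in G$ for all $i,j$, and $a_i\to a_j$ and $b_i\to b_j$ in $T$ for $i<j$. By averaging, fix $a_2,a_4,b_2,b_4$ so that, for $i\in\{1,3,5\}$, the sets $A_i$ and $B_i$ of possible values of $a_i$ and $b_i$ have size at least $d_3m$.

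Consider the component of $F_0-x'y'$ containing $x$ and $x'$. Map $\{x,x'\}$ injectively into $\{a_2,a_4\}$. If $x\ne x'$ and the first and last arcs of the path between them point the same way, do this so that they point from $a_2$ towards $a_4$. Then each piece of this component with respect to $\{x,x'\}$ has its attaching arcs in $T$ when it is placed anywhere in a suitable one of $A_1,A_3,A_5$. Treat $y$ and $y'$ in the same way, using $b_2$ and $b_4$. Let $u$ and $v$ be the images of $x$ and $y$. Then $(u,v)\in G$. The image of $(x',y')$ is also in $G$, so we can give the arc $x'y'$ a color.

Take the other colors which are $\rho m$-bad for $(u,v)$, in increasing order of $\max\{d_c^+(u),d_c^\sigma(v)\}$. By \eqref{eq:bad} there are at most $\rho^{3/2}m$ of them, and for the $i$th one this maximum is at least $i/\sqrt\rho$. So we can greedily use each of them on a new leaf of one of the special bunches.

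Next embed the pieces of $F_0$ in unused vertices of their sets $A_i$ and $B_i$, using Theorem~\ref{thm:known}(i) in $T$. Color the remaining arcs of $F_0$ greedily. The centers of the first $t$ bunches now lie in $M$.

\paragraph{Step 4. Completing the bunches.}
At each of these centers, add the star into $R_i$ given by Lemma~\ref{lem:partition}. Add also the two stars of the good pair $(u,v)$. In doing so, omit every leaf whose vertex or color was used in Step~3. At most $2\rho^{3/2}m$ colors remain unused, and none of them is $\rho m$-bad for $(u,v)$. Use each of them on a new leaf in $Z$ of one of the special bunches.

Every color is now used exactly once, but the bunches may have the wrong sizes. Only the special bunches can be too large. Their total excess is at most $3\rho^{3/2}m$, and it equals the total shortage. While some bunch is short, take a bunch which is too large. It has more than $\sqrt\rho\,m$ leaves, so one of them has a color which is not poor at the center of the short bunch. Delete this leaf, and use its color on a new leaf in $Z$ of the short bunch. Altogether we use at most $6\rho^{3/2}m<\zeta\rho m/2$ vertices of $Z$, so the new leaves can always be found. The result is a transversal copy of $F$.
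\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stab}]
Suppose that the theorem fails for some $\eta$. Then there is a sequence of counterexamples with $m\to\infty$ and $N\ge(2-o(1))m$. Pass to a subsequence on which $w_i/m$ tends to a limit $q_i$ for every $i$. Then $\sum_iq_i\le1$.

Suppose that $\sum_iq_i<1$. Put $\delta=(1-\sum_iq_i)/2$, and choose $\beta\ll\delta$. Choose $t$ with $\sum_{i>t}q_i<\beta/2$, and then choose $t'$ large. Lemma~\ref{lem:spread} applies for large $m$, a contradiction.

So $\sum_iq_i=1$. As the trees are not $\eta$-extremal, we have $q_2>0$. If $q_3>0$, then two of the first three bunches satisfy condition (a) of Lemma~\ref{lem:two}. If $q_3=0$, then for large $m$ the first two bunches satisfy (a) or (b), since otherwise the tree would be $\eta$-extremal. Let $\gamma=q_3/4$ in the first case and $\gamma=q_2/4$ in the second. Choose $\delta\ll\zeta\ll\gamma$, and choose $t$ with $\sum_{i\le t}q_i>1-\delta$. Lemma~\ref{lem:two} applies for large $m$, again a contradiction.
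\end{proof}

\section{Extremal trees}\label{sec:ext}

In this section $F$ has $m$ arcs, and $\TT$ is a collection of $m$ tournaments on a set $V$ of exactly $2m$ vertices. The components of $F-x$ are the \emph{branches} at $x$. A branch is an \emph{out-branch} if its attaching arc leaves $x$, and an \emph{in-branch} otherwise. Its \emph{root} is its vertex adjacent to $x$.

\subsection{One dominant bunch}

\begin{lemma}\label{lem:one}
Let $0<1/m\ll\eta\ll1$. If $F$ has at least $(1-\eta)m$ out-leaves at a vertex $x$, then $\TT$ contains a transversal copy of $F$.
\end{lemma}

\begin{proof}
In this proof the out-leaves at $x$ are not counted as branches. Let the branches have $s\le\eta m$ vertices in total. By Lemma~\ref{lem:star} we may assume that $s\ge1$. Suppose that there are $p$ in-branches, with $s^-$ vertices in total. Let $F^-$ be the subtree formed by $x$ and the in-branches. Let $T$ be a majority tournament for all colors.

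\begin{claim}\label{cl:center}
Some vertex $v$ is both the center of a rainbow out-star with $m-s^-$ leaves and the image of $x$ in a copy of $F^-$ in $T$.
\end{claim}

\begin{proof}
By Lemma~\ref{lem:star}, the set $G$ of centers of such stars has more than $2s^-$ vertices. If some $v\in G$ has in-degree at least $4s$ in $T$, embed the in-branches one by one in its in-neighborhood by Theorem~\ref{thm:known}(i).

Otherwise every vertex of $G$ has out-degree at least $m$ in $T$. The vertices of $F^-$ with a directed path to $x$ form an in-arborescence $F'$ with at most $s^-$ arcs. Embed $F'$ in $T[G]$ by Theorem~\ref{thm:known}(ii). Each component of $F^--F'$ is attached by an arc leaving $F'$, so it can be embedded in the appropriate out-neighborhood by Theorem~\ref{thm:known}(i).
\end{proof}

Fix such a vertex $v$ and a maximum rainbow out-star at $v$. Let $W$ be its set of leaves, and let $c_w$ be the color of the arc to $w\in W$. Put $U=V\setminus(W\cup\{v\})$, so $|U|\ge m-1$. Call a color $c$ \emph{rich} if $|N_c^-(v)\cap U|\ge(C+1)s$. At most $s^-$ colors are missing from the star, and all of them are rich by maximality.

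\paragraph{Case 1: There are fewer than $p$ rich colors.}
Assign the rich colors to distinct in-branches. Embed the other in-branches as in Claim~\ref{cl:center}, and color them and their attaching arcs greedily with colors which are not rich. Hang each assigned in-branch from $v$ inside $U$ by its rich color.

Every color which is not rich gives $v$ at least $m/2$ out-neighbors in $U$. So we can hang the out-branches from $v$ inside $U$. Each remaining color occurs on the star. It keeps its leaf if that vertex is unused, and otherwise it receives a new leaf in $U$. This completes the embedding.

\paragraph{Case 2: There are at least $p$ rich colors.}
Choose $s^-$ colors which include all missing colors and at least $p$ rich colors. Using exactly these colors, hang the in-branches from $v$ inside $U$. Let $U^\circ$ be the set of vertices with in- and out-degree more than $5s$ in $T[U]$. By (F1), we have $|U\setminus U^\circ|\le22s$.

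We try to embed the out-branches one by one. Let $Q$ be the current out-branch, and suppose that its root has $j$ in-neighbors in $Q$. Let $D$ be the set of colors used so far on branches and their attaching arcs, and let $U'$ be the set of unused vertices of $U^\circ$. Consider a vertex $w\in W$ with $c_w\notin D$ which has both of the following.
\begin{enumerate}[(i)]
\item A rainbow in-star with center $w$ and $j$ leaves in $U'$, avoiding the colors in $D\cup\{c_w\}$.
\item A rainbow out-star with center $w$ and $3s$ leaves in $U'$.
\end{enumerate}
Then we can map the root of $Q$ to $w$, with $c_w$ on the attaching arc. We embed its in-neighbors by (i), and its out-neighbors by arcs from (ii) whose colors and leaves are still unused. The rest of $Q$ embeds in $T[U]$ by the definition of $U^\circ$ and Theorem~\ref{thm:known}(i), and we color it greedily. If this succeeds for all out-branches, then every unused color still has its leaf in $W$, and we are done.

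So suppose that, for some $Q$, each of the at least $m-2s$ eligible vertices $w$ fails (i) or (ii). We discard the partial embedding and find a better center.

\begin{claim}
There are disjoint vertex sets $A$ and $B$ with $|A|\ge m/1000$, a set $D_0$ of at most $|A|/100$ colors, and for each $u\in A$ a set $D_u$ of at most $e(Q)$ colors, such that
\begin{equation}\label{eq:AB}
|N_c^+(u)\cap B|\ge m-|A|/100\qquad\text{for all $u\in A$ and $c\notin D_0\cup D_u$.}
\end{equation}
\end{claim}

\begin{proof}
Note that $|U'|\ge m-24s$. Suppose first that at least $m/1000$ eligible vertices fail (i). Let $A$ be the set of these vertices, and put $B=U'$ and $D_0=D$. Let $u\in A$. By K\H{o}nig's theorem, fewer than $j$ colors and vertices together cover all arcs from $U'$ to $u$ in colors outside $D\cup\{c_u\}$. Let $D_u$ consist of $c_u$ and the colors in this cover. Then $|D_u|\le j\le e(Q)$, and every color outside $D_0\cup D_u$ gives $u$ at least $|U'|-j$ out-neighbors in $B$.

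Otherwise the set $B$ of eligible vertices failing (ii) has size at least $0.998m$. For each $w\in B$, K\H{o}nig's theorem gives a set of fewer than $3s$ colors and vertices which covers all arcs from $w$ to $U'$. Call a color or vertex \emph{frequent} if it lies in at least $m/1000$ of these covers. There are at most $3000s$ frequent elements. Let $D_0$ be the set of frequent colors, let $A$ be the set of vertices of $U'$ which are not frequent, and put $D_u=\emptyset$. Then $|A|\ge m/2$. If $u\in A$ and $c\notin D_0$, then $u\to w$ in $T_c$ for every $w\in B$ whose cover contains neither $u$ nor $c$. There are at least $0.996m$ such vertices $w$.
\end{proof}

Enlarge $D_0$ to size $\lceil|A|/100\rceil$. By (F1) and Lemma~\ref{lem:star}, some $u\in A$ has in- and out-degree at least $|A|/10$ in $T[A]$ and is the center of an out-star in $A$ using each color of $D_0$ once. Map $x$ to $u$, and use this star for $|D_0|$ of its out-leaves.

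By (F3), in each direction a third of all colors give $u$ at least $|A|/50$ neighbors in $A$ outside this star. So we can hang all branches from $u$ inside $A$ by colors outside $D_0\cup D_u$. Inside the branches we avoid $D_0$, and we use all of $D_u\setminus D_0$ inside $Q$. Fewer than $m-|D_0|$ colors remain, and by \eqref{eq:AB} they can be greedily given distinct leaves in $B$.
\end{proof}

\subsection{Two dominant bunches}

\begin{lemma}\label{lem:broom}
Let $0<1/m\ll\eta\ll\gamma\le1$. Suppose that $F$ has a directed path of length $\ell\ge0$ from $y$ to $x$, with $a$ out-leaves at $x$ and $b$ in-leaves at $y$. If $a,b\ge\gamma m$ and $a+b\ge(1-\eta)m$, then $\TT$ contains a transversal copy of $F$.
\end{lemma}

\begin{proof}
Call a color $c$ \emph{out-heavy at $v$} if $d_c^+(v)\ge m$, and \emph{in-heavy at $v$} if $d_c^-(v)\ge m$. As $|V|=2m$, every color has exactly one of these two properties at $v$. Since $F$ has only $m+1$ vertices, out-heavy colors at $v$ can always be used greedily on out-leaves at $v$ at the end of an embedding.

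\paragraph{Case 1: $\ell=0$.}
Let $F^+$ consist of $x$ and all its out-branches, and let $F^-$ consist of $x$ and all its in-branches. Here leaves count as branches. Put $m^\pm=e(F^\pm)$, so $m^++m^-=m$. Lemma~\ref{lem:one} and its dual apply to these trees. Hence fewer than $2m^+$ vertices fail to be the image of $x$ in a rainbow copy of $F^+$, and fewer than $2m^-$ fail for $F^-$. So some vertex $v$ succeeds for both. At most $m^-$ colors are in-heavy at $v$, or at most $m^+$ are out-heavy. By symmetry assume the former.

Take a rainbow copy of $F^-$ at $v$ which uses as many in-heavy colors as possible. Suppose that an in-heavy color $c$ is unused. Then some color $c'$ which is not in-heavy occurs on a branch $Q$ or on its attaching arc. Remove $Q$. The color $c$ gives $v$ at least $m-m^-\ge C|Q|$ unused in-neighbors. So we can hang $Q$ from $v$ by $c$, using its former colors other than $c'$ inside it. This contradicts the choice of the copy.

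Thus all unused colors are out-heavy. We hang the nontrivial out-branches from $v$, which is possible as $m-m^-\ge\gamma m$, and then add the out-leaves greedily.

\paragraph{Case 2: $\ell\ge1$.}
Suppose that there is no transversal copy of $F$. Let $P$ be the path from $y$ to $x$. Let $F_x$ be the component containing $x$ after deleting the last arc of $P$. Let $F_y$ be the component containing $y$ after deleting the first arc of $P$. Put $m_x=e(F_x)$ and $m_y=e(F_y)$, so $m_x+m_y\le m-\ell$. Lemma~\ref{lem:one} or its dual applies to each of $F_x$, $F_y$, $F-F_x$ and $F-F_y$.

Let $G$ be the set of vertices which are the image of $x$ in some rainbow copy of $F_x$ and the image of $y$ in some rainbow copy of $F_y$. Then
\[
|G|\ge2m-(2m_x-1)-(2m_y-1)\ge2\ell+2.
\]

\begin{claim}\label{cl:surplus}
Let $v\in G$, and let $K$ be a nonempty set of colors. If $|K|\le a$, then $|N_K^+(v)|\ge|K|+\gamma m/2$. If $|K|\le b$, then $|N_K^-(v)|\ge|K|+\gamma m/2$.
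\end{claim}

\begin{proof}
Consider any rainbow copy of $F_x$ at $v$ and any color $c$ which it does not use. Fewer than $2(m-m_x-1)$ vertices of $N_c^-(v)$ lie outside the copy. Otherwise we could embed $F-F_x$ among them in the remaining colors, and use $c$ on the last arc of $P$. As $2m-m_x-1$ vertices lie outside the copy, it follows that
\begin{equation}\label{eq:outside}
\text{at least $m_x+2$ vertices of $N_c^+(v)$ lie outside the copy.}
\end{equation}
In particular, any out-leaf at $v$ can be replaced by an out-leaf in any unused color.

Let $D$ be the set of colors which the copy uses on arcs other than the $a$ arcs to the out-leaves at $v$. Then $|D|\le\eta m$. Suppose that $|K|\le a$ and $K\cap D=\emptyset$, and pick $c\in K$. By replacing leaves, we can arrange that all colors of $K\setminus\{c\}$ occur on out-leaves at $v$ and that $c$ is unused. Then \eqref{eq:outside} gives
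\begin{equation}\label{eq:Hall}
|N_K^+(v)|\ge|K|+m_x.
\end{equation}
The dual statement holds for a copy of $F_y$ at $v$, with a set $D'$ in place of $D$.

So every color outside $D\cup D'$ gives $v$ in- and out-degree at least $\gamma m$. Using only such colors, we build a second copy of $F_x$ at $v$. First hang all branches other than the out-leaves, and then add the out-leaves by \eqref{eq:Hall} and Hall's theorem. The set $D''$ which plays the role of $D$ for this copy is disjoint from $D$.

Now let $K$ be any nonempty set of at most $a$ colors. If $K\subseteq D$, apply \eqref{eq:Hall} for the second copy. Otherwise apply \eqref{eq:Hall} to $K\setminus D$. In both cases $|N_K^+(v)|\ge|K|+m_x-\eta m\ge|K|+\gamma m/2$. The second statement is the dual of the first.
\end{proof}

Set aside a set $L$ of $\ell+1$ colors. At least $a+b-1$ colors lie outside $L$. Among them, each vertex of $G$ has at least $a$ out-heavy colors or at least $b$ in-heavy colors. By symmetry, we may assume that $\ell+1$ vertices of $G$ have the first property. Any $\ell+1$ tournaments on $\ell+1$ vertices contain a rainbow directed Hamilton path~\cite[Lemma~3.1]{CKLS}. So we can embed $P$ on these vertices with colors from $L$. Reserve $a$ colors outside $L$ which are out-heavy at the image of $x$.

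The components of $F-V(P)$ outside the two dominant bunches have at most $\eta m$ vertices in total. By Claim~\ref{cl:surplus}, every color gives every vertex of $G$ in- and out-degree at least $\gamma m/2$. So we can hang these components using any unused and unreserved colors. Exactly $b$ such colors are then left, and at most $\eta m+1$ vertices have been used. By Claim~\ref{cl:surplus} and Hall's theorem, we can use these $b$ colors on the in-leaves at $y$. Finally, use the reserved colors greedily on the out-leaves at $x$. This gives a transversal copy of $F$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that there is a sequence of counterexamples with $m=n-1\to\infty$. By Theorem~\ref{thm:stab}, for each $\eta>0$ all but finitely many of the trees are $\eta$-extremal. So each tree has a directed path from some $y$ to some $x$, with $a$ out-leaves at $x$ and $b$ in-leaves at $y$, where $a+b=(1-o(1))m$. Pass to a subsequence on which $a/m$ converges. If the limit is $0$ or $1$, then Lemma~\ref{lem:one} or its dual applies for large $m$. Otherwise Lemma~\ref{lem:broom} applies. Either way we have a contradiction.
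\end{proof}

\section{Concluding remarks}

Theorem~\ref{thm:main} is proved only for large $n$. It is natural to ask whether it holds for every $n\ge2$, which would imply Sumner's conjecture in full. Lemma~\ref{lem:star} confirms this for out-stars, and Lemma~\ref{lem:linear} gives a linear bound for all trees and all $n$.

Havet and Thomass\'e conjectured that $n+k-1$ vertices suffice for an $n$-vertex tree with $k$ leaves (see~\cite{BM2}), and Theorem~\ref{thm:known}(iii) is an asymptotic form of this. Theorem~\ref{thm:stab} shows that transversals need at most $(2-c)n$ vertices whenever $k/n$ is bounded away from $1$. We do not know whether $n+k+o(n)$ vertices suffice for transversals.

Finally, one may prescribe in advance which tournament is to supply each arc of the tree. This changes the problem already for paths. Take a sequence of vertex triples, and in every color direct all arcs from earlier triples to later ones. Orient each triple cyclically, one way in the odd colors and the opposite way in the even colors. A directed path whose $i$th arc has color $i$ meets each triple in at most two vertices, so about $3n/2$ vertices are needed. It would be interesting to know whether $2n-2$ vertices always suffice when the colors are prescribed.

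\end{document}
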